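\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\def\rv{\operatorname{rv}}
\def\RV{\operatorname{RV}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\eps{\varepsilon}
\def\ii{{\mathrm i}}

\title[Hensel minimality and algebraic extensions]{Hensel minimal structures which extend to no proper algebraic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

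\begin{abstract}
We construct $\omega$-h-minimal valued fields such that no proper algebraic extension carries a Hensel minimal structure inducing all of their definable sets. The underlying valued field can be real closed, $p$-adically closed or elementarily equivalent to $\CC((t))$, and the obstruction is present in every model of the theory.
\end{abstract}

\maketitle

An analytic structure on a henselian field extends to every algebraic extension of that field. We prove that the corresponding statement for Hensel minimal structures is false, in equicharacteristic zero and in mixed characteristic. Section 1 describes the problem and states the result. Section 2 contains the construction and the proofs, and closes with two questions.

\section{Preliminaries}

All fields have characteristic zero. For a valued field $K$ we write $v$ for the valuation, $\Gamma_K$ for the value group and $\cO_K$ for the valuation ring. For $\delta\geq0$ in $\Gamma_K$ put
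\[
\RV_\delta:=K^\times/(1+\{x:v(x)>\delta\})\cup\{0\},
\]
and let $\rv_\delta:K\to\RV_\delta$ be the natural map, with $\rv:=\rv_0$. A finite non-empty set $C\subseteq K$ \emph{$\delta$-prepares} $X\subseteq K$ if the condition $x\in X$ depends only on the tuple $(\rv_\delta(x-c))_{c\in C}$. Unless a parameter set is specified, \emph{definable} allows arbitrary parameters.

Hensel minimality is an analogue of o-minimality for valued fields. It is due to Cluckers, Halupczok and Rideau-Kikuchi \cite{CHR}, and was developed in mixed characteristic together with Vermeulen \cite{CHRV}. We use \cite[Definition 2.2.1]{CHRV}, which covers both cases and is called $\ell$-h$^{\rm mix}$-minimality there.

\begin{definition}\label{def:hmin}
Let $\ell\in\NN\cup\{\omega\}$. A theory of non-trivially valued fields, possibly with extra structure, is \emph{$\ell$-h-minimal} if the following holds in every model $K$. Let $A\subseteq K$, $\delta\geq0$ and $n\geq1$, and let $A'\subseteq\RV_\delta$ be finite with at most $\ell$ elements. Then every subset of $K$ definable over $A\cup\RV_{v(n)}\cup A'$ is $(\delta+v(m))$-prepared by a finite $A$-definable set, for some integer $m\geq1$. A structure is $\ell$-h-minimal if its theory is.
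\end{definition}

Thus $0$-h-minimality is the weakest of these conditions and $\omega$-h-minimality is the strongest. The main examples in \cite{CHR} are pure henselian fields, fields with analytic structure in the sense of Cluckers and Lipshitz \cite{CL}, and power-bounded $T$-convex fields. Nguyen, Stout and Vermeulen \cite{NSV} added almost real closed fields with real analytic structure.

Henselianity passes to algebraic extensions, and many arguments about henselian fields begin by adjoining roots of polynomials. One would like to be able to do the same in the presence of extra structure.

\begin{definition}\label{def:ext}
Let $K$ be an expansion of a henselian field and let $L$ be an algebraic extension of $K$. A structure expanding the valued field $L$ \emph{extends} $K$ if every definable subset of $K^n$ has the form $Z\cap K^n$ with $Z\subseteq L^n$ definable.
\end{definition}

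The \emph{extension problem} asks whether a Hensel minimal structure on $K$ extends to a Hensel minimal structure on each finite extension of $K$, or on its algebraic closure. We do not claim the question as new. We recall it from the open problems surrounding \cite{CHR,CHRV}, but do not rely on any printed wording. Definition \ref{def:ext} is deliberately undemanding: the language of $L$ is arbitrary, and definable functions are not required to extend as functions.

For pure fields and fields with analytic structure the answer is positive. Analytic structures extend to algebraic extensions and eliminate quantifiers relative to the sorts $\RV_{v(n)}$ \cite{CL}, and these sorts can be enriched without losing Hensel minimality \cite{CHR,CHRV}. We are not aware of a more general positive result, or of an earlier counterexample. We show that the answer is negative even if one assumes the strongest form of Hensel minimality for $K$, asks only for the weakest form for $L$, and is free to choose both $L$ and the model $K$.

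\begin{theorem}\label{thm:main}
Let $T_0$ be the theory of one of the following valued fields:
\begin{enumerate}[\rm(a)]
\item $\CC((t))$;
\item a real closed field with a proper convex valuation ring;
\item a finite extension $k_0$ of $\QQ_p$.
\end{enumerate}
There is a complete $\omega$-h-minimal theory $T\supseteq T_0$ such that, for every $K\models T$ and every algebraic extension $L\neq K$, no $0$-h-minimal structure on $L$ extends $K$.
\end{theorem}

From the theory of Hensel minimality we need only the following.

\begin{fact}[{\cite[Lemma 2.3.1, Corollaries 2.3.4 and 2.3.5]{CHRV}}]\label{fact}
Let $L$ be $0$-h-minimal.
\begin{enumerate}[\rm(1)]
\item Let $W\subseteq L^r\times L\times\RV_{v(n)}^d$ be definable. There are integers $N,m\geq1$ such that, for every $a\in L^r$, a single set with at most $N$ elements $v(m)$-prepares all the sets $\{x:(a,x,\xi)\in W\}$ with $\xi\in\RV_{v(n)}^d$.
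\item Every definable family of finite subsets of $L$ admits a definable family of injections into some $\RV_{v(n)}^d$.
\end{enumerate}
\end{fact}

We also use two elementary remarks about a set $X$ which is $\delta$-prepared by $C$.
\begin{enumerate}
\item[(P1)] Every point of $X\setminus C$ is interior to $X$. In particular, $X\subseteq C$ if $X$ is finite.
\item[(P2)] If $x\in X$ and $\rv(x)\notin\rv(C)$, then $X$ contains the fibre of $\rv_\delta$ through $x$. This is because $v(x-c)\leq v(x)$ for all $c\in C$.
\end{enumerate}

\section{The example}

In cases (a), (b) and (c), let $k$ be respectively
\[
\CC((t)),\qquad \RR((t^\QQ)),\qquad k_0((t^\QQ)).
\]
The first two fields carry the $t$-adic valuation, and the third carries its composition with the valuation of $k_0$. Then $k\models T_0$, and $k$ has two standard properties.
\begin{enumerate}
\item[(K1)] The field $k$ has finitely many extensions of each degree, and each group $k^\times/(k^\times)^n$ is finite.
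\item[(K2)] If $k\preceq k^*$ as fields and $\kappa\supseteq k$ is relatively algebraically closed in $k^*$, then $\kappa\preceq k^*$.
\end{enumerate}
Indeed, in cases (b) and (c) the field $\kappa$ is real closed, respectively $p$-adically closed of the same $p$-rank, and model completeness applies (see \cite{PR}). In case (a) the valuation is definable in the field. Here $\kappa$ is henselian with algebraically closed residue field, and its value group is a pure subgroup of $\Gamma_{k^*}$ containing $v(t)$. So the Ax--Kochen--Ershov theorem applies.

Let $K_0:=k((s^\QQ))$. Denote its $s$-adic valuation by $w$, with valuation ring $\cO_w$ and maximal ideal $\cM_w$. Let $v$ be the composition of $w$ with the valuation of $k$. By the same classical theorems, $(K_0,v)$ is an elementary extension of $k$. Hensel minimality and the maps $\rv_\delta$ will always refer to $v$.

Let $A_r$ be the ring of rational functions $P/Q\in k(X_1,\ldots,X_r)$ such that $Q$ has no zero in $k^r$. It is Noetherian and closed under partial derivatives. For $Y=(Y_1,\ldots,Y_n)$, each $F\in A_r[[Y]]$ defines a function $\cO_w^r\times\cM_w^n\to\cO_w$ as follows. Write $x=a+z$ with $a\in k^r$ and $z\in\cM_w^r$, and let $F(x,y)$ be the Hahn sum obtained by evaluating the Taylor series $F(a+Z,Y)\in k[[Z,Y]]$ at $(z,y)$. Extend this function by zero to $K_0^{r+n}$. The use of two kinds of variables goes back to Lipshitz \cite{Lip}. What matters here is that the coefficients of one series may have infinitely many different poles outside $k^r$.

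Let $\cL$ be the language of rings with predicates for the valuation rings of $v$ and $w$, and with symbols for all these functions. Taking $r=n=0$ gives constants for $k$. Let $T$ be the $\cL$-theory of $K_0$.

\begin{proposition}\label{prop:hmin}
The theory $T$ is $\omega$-h-minimal.
\end{proposition}

We defer the proof and first describe the obstruction. Fix $K\models T$ and an algebraic extension $L\neq K$. By (K1) and $k\preceq K$, restriction identifies the absolute Galois groups of $K$ and $k$. So $L\setminus K$ contains an element $\alpha$ which is algebraic over $k$. Multiplying by a power of $t$, we arrange that
\[
v(\alpha)>v(m)\quad\text{for all integers }m\geq1.
\]
In case (b) we take $\alpha=\ii t$, where $\ii^2=-1$. Also fix a non-zero $y\in\cM_w\subseteq K$. Define a set $S\subseteq k$, a rational function $\chi$ and a partial operation $*$ by
\[
\begin{array}{c|ccc}
 & S & \chi(x) & x*u\\ \hline
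\text{(a)} & \CC^\times & x & xu\\
\text{(b)} & \RR^\times & (1+\ii x)/(1-\ii x) & (x+u)/(1-xu)\\
\text{(c)} & \{p^i:i\in\NN\} & x & xu.
\end{array}
\]
In each case $\rv$ is injective on $S$ and $\chi(x*u)=\chi(x)\chi(u)$. For fixed $u\in S$, we have $x*u\in S$ for all but finitely many $x\in S$.

For $j\geq0$, the element $\chi(U)^j-\chi(\Lambda+\alpha)$ of $k(\alpha)\otimes_kA_2$ has no zero in $k^2$. In cases (a) and (c) this holds because $\alpha\notin k$. In case (b) it holds because $\chi(u)$ has modulus $1$ for $u\in k$, while $\chi(\lambda+\ii t)$ does not for any $\lambda\in k$. Taking norms, we see that this element is a unit. Hence
\[
f(u,\lambda,x):=\sum_{j\geq0}\frac{\chi(x)^j\,y^j}{\chi(u)^j-\chi(\lambda+\alpha)}
\]
is a function from $\cO_w^3\subseteq K^3$ to $L$, and it is a $k(\alpha)$-linear combination of functions definable in $K$. Comparing coefficients in $y$ gives
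\begin{equation}\label{eq:f}
f(u,\lambda,x*u)-\chi(\lambda+\alpha)f(u,\lambda,x)=\frac1{1-y\chi(x)}
\end{equation}
whenever $u,\lambda,x,x*u\in S$. This holds first in $K_0$, for every $y\in\cM_w$, and therefore in $K$.

The denominators of $f$ vanish at points $\lambda=\sigma-\alpha$ which lie outside $K$ but close to it. The next lemma says that a Hensel minimal structure on $L$ would have to solve \eqref{eq:f} at most of these points. Its proof follows that of the theorem.

\begin{lemma}\label{lem:transfer}
Suppose that $L$ carries a $0$-h-minimal structure extending $K$. There is $N\in\NN$ such that, for each $u\in S$, all but at most $N$ elements $\sigma\in S$ have the following property. There are a definable family $(\Phi(x))_{x\in L}$ of finite subsets of $L$ and elements $g(x)\in\Phi(x)$, defined for all but finitely many $x\in S$, such that
\begin{equation}\label{eq:g}
g(x*u)-\chi(\sigma)g(x)=\frac1{1-y\chi(x)}
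\end{equation}
for all but finitely many $x\in S$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:hmin}, it remains to derive a contradiction from a $0$-h-minimal structure on $L$ extending $K$. Let $N$ be given by Lemma \ref{lem:transfer}.

\smallskip
\emph{Cases (a) and (b).} Choose an odd prime $q>N+1$ and $u\in S$ such that $\zeta:=\chi(u)$ is a primitive $q$-th root of unity. The lemma applies to some $\sigma\in S$ with $\chi(\sigma)=\zeta^j$ and $1\leq j<q$. Only finitely many points of $S$ must be avoided, so there are $x_i\in S$, for $i\in\ZZ/q\ZZ$, such that $\chi(x_i)=\zeta^i\chi(x_0)$ and \eqref{eq:g} holds at every $x_i$. Put $z:=y\chi(x_0)\neq0$. Then
\[
0=\sum_{i}\zeta^{-ij}\bigl(g(x_{i+1})-\zeta^jg(x_i)\bigr)=\sum_i\frac{\zeta^{-ij}}{1-\zeta^iz}=\frac{qz^j}{1-z^q},
\]
which is absurd.

\smallskip
\emph{Case (c).} Apply the lemma to $u=p$ and a suitable $\sigma=p^j$. Put
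\[
Q(x):=\sum_{0\leq i<j}\frac{(yx)^i}{p^i-p^j},\qquad
G(x):=\Bigl\{\frac{p^j(z-Q(x))}{(yx)^j}:z\in\Phi(x)\Bigr\}\quad(x\in L^\times).
\]
For large $i$, let $\gamma_i\in G(p^i)$ be the element corresponding to $z=g(p^i)$. Since $Q(px)-p^jQ(x)=\sum_{i<j}(yx)^i$, equation \eqref{eq:g} becomes
\[
\gamma_{i+1}-\gamma_i=\frac1{1-yp^i}.
\]
As $v(y)>v(n)$ for all $n\geq1$, it follows that $v(\gamma_i-\gamma_{i'})=v(i-i')$ for all large $i,i'$.

By Fact \ref{fact}(1), there are a finite set $D$ and an integer $m$ such that $D$ $v(m)$-prepares all the sets $\bigcup_{\rv(x)=\xi}G(x)$ with $\xi\neq0$. For each $d\in D$, at most one large $i$ satisfies $v(\gamma_i-d)>v(n)$ for all $n\geq1$. So we can fix a large $i_0$ and some $n\geq1$ with $v(\gamma_{i_0}-d)\leq v(n)$ for all $d\in D$. The maps $z\mapsto\rv_{v(m)}(z-d)$ are then constant on the ball
\[
B:=\{z\in L:v(z-\gamma_{i_0})>v(nm)\},
\]
and $B$ contains $\gamma_i$ for infinitely many $i$. Consequently, for every $z\in B$, the set $X_z:=\{x:z\in G(x)\}$ meets infinitely many fibres of $\rv$.

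By Fact \ref{fact}(1) and (P2), there is an integer $m'$ such that every $X_z$ with $z\in B$ contains a fibre of $\rv_{v(m')}$. Thus $B$ is covered by the finite sets
\[
\bigcap_{\rv_{v(m')}(x)=\eta}G(x),\qquad \eta\in\RV_{v(m')}\setminus\{0\}.
\]
By Fact \ref{fact}(1) and (P1), these all lie in a single finite set. But $B$ is infinite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Let $f_0:K^3\to K$ be definable in $K$, and let $Z\subseteq L^4$ be a definable set whose trace on $K^4$ is the graph of $f_0$. For $a\in K^3$, the fibre $Z_a$ meets $K$ only in $f_0(a)$. Since $\Gamma_K$ is cofinal in $\Gamma_L$, this point is not interior to $Z_a$. By (P1), each fibre of $Z$ has only finitely many non-interior points. Taking linear combinations, we obtain a definable family of finite sets $\Phi(u,\lambda,x)\subseteq L$ with $f(u,\lambda,x)\in\Phi(u,\lambda,x)$ for $u,\lambda,x\in S$. By Fact \ref{fact}(2), we can definably attach distinct \emph{labels} in some $\RV_{v(n)}^d$ to the elements of each of these sets.

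Let $P(u,\lambda,x,\eta,\eta')$ be the definable condition that there are $z\in\Phi(u,\lambda,x)$ with label $\eta$ and $z'\in\Phi(u,\lambda,x*u)$ with label $\eta'$ such that
\[
z'-\chi(\lambda+\alpha)z=\frac1{1-y\chi(x)},
\]
all terms being defined. Fact \ref{fact}(1) gives an integer $m$ and finite sets $C_{u,\lambda}$ which $v(m)$-prepare $P$ in the variable $x$, for all labels at once. Let $P^*(u,\lambda,\xi,\eta,\eta')$ say that $P(u,\lambda,x,\eta,\eta')$ holds for all $x\in L$ with $\rv_{v(m)}(x)=\xi$. A second application gives integers $N,m'$ and sets $C_u$ with at most $N$ elements which $v(m')$-prepare $P^*$ in the variable $\lambda$, for all $\xi,\eta,\eta'$ at once.

Fix $u\in S$, and let $\sigma\in S$ satisfy $\rv(\sigma)\notin\rv(C_u)$. This excludes at most $N$ elements. Since $v(\alpha)>v(m')+v(\sigma)$, (P2) gives
\begin{equation}\label{eq:move}
P^*(u,\sigma,\xi,\eta,\eta')\ \Longrightarrow\ P^*(u,\sigma-\alpha,\xi,\eta,\eta').
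\end{equation}
For $x\in S$, let $\eta_x$ be the label of $f(u,\sigma,x)$ in $\Phi(u,\sigma,x)$. Let $g(x)$ be the element of $\Phi(x):=\Phi(u,\sigma-\alpha,x)$ with label $\eta_x$, if there is one. All but finitely many $x\in S$ satisfy $x*u\in S$ and $\rv(x)\notin\rv(C_{u,\sigma})$. For these $x$, equation \eqref{eq:f} gives $P(u,\sigma,x,\eta_x,\eta_{x*u})$, and then (P2) gives $P^*(u,\sigma,\rv_{v(m)}(x),\eta_x,\eta_{x*u})$. By \eqref{eq:move}, we obtain $P(u,\sigma-\alpha,x,\eta_x,\eta_{x*u})$. This says that $g(x)$ and $g(x*u)$ exist and satisfy \eqref{eq:g}.
\end{proof}

It remains to prove Proposition \ref{prop:hmin}. The usual analysis of one-variable terms \cite{DHM,CL} evaluates them on the algebraic closure, which is not available to us. We instead work inside one model, over lifts of the residue field of $w$, where our series form a Weierstrass system like those of Denef and Lipshitz \cite{DL}. The way we combine Noetherianity with Weierstrass preparation is that of Denef and van den Dries \cite{DvdD}.

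Let $M$ be an $|\cL|^+$-saturated model of $T$, and call a set \emph{small} if it has cardinality at most $|\cL|$. From now on $\cO_w$ and $\cM_w$ are taken in $M$, and $\cM_N:=\cM_w\cap N$ for a subfield $N$. The residue field $k^*$ of $w$ is an elementary extension of $k$. The following rules hold in $K_0$, and hence in $M$.
\begin{enumerate}
\item[(A1)] Evaluation at a point of $\cO_w^r\times\cM_w^n$ is a ring homomorphism $A_r[[Y]]\to\cO_w$ extending the usual evaluation on $A_r[Y]$.
\item[(A2)] Evaluation is compatible with adding and permuting variables of either kind, and with substituting series without constant term for the variables $Y$.
\item[(A3)] For $z\in\cM_w^r$, the value $F(x+z,y)$ is the value at $(x,z,y)$ of the series $F(X+Z,Y)\in A_r[[Z,Y]]$.
\end{enumerate}

Let $\kappa$ be a field with $k\subseteq\kappa\subseteq\cO_w$. For $a\in\kappa^r$ put $A(a):=\{\rho(a):\rho\in A_r\}$. Define
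\[
\kappa\{Y\}:=\bigcup_{r\geq0,\ a\in\kappa^r}A(a)[[Y]]\subseteq\kappa[[Y]].
\]
This union is directed. Each $g\in\kappa\{Y\}$ has the form $F(a,Y)$ with $F\in A_r[[Y]]$, and we set $g(b):=F(a,b)$ for $b\in\cM_w^n$. To see that this is well defined, it suffices to treat the case $F(a,Y)=0$. As $A_r$ is Noetherian, $F$ is a finite sum $\sum\rho_iF_i$ in which the $\rho_i$ are among the coefficients of $F$. Then $\rho_i(a)=0$, so $F(a,b)=0$. This evaluation is again a ring homomorphism compatible with substitution, and $g(b)\equiv g(0)$ modulo $\cM_w$.

\begin{lemma}\label{lem:W}
The rings $\kappa\{Y\}$ are closed under substitution, Weierstrass division and Weierstrass preparation. Each is a Noetherian local ring with maximal ideal $(Y)$ and completion $\kappa[[Y]]$. A series whose non-zero coefficients all occur in one element of $\kappa\{Y\}$ again belongs to one of these rings.
\end{lemma}

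\begin{proof}
Over any commutative ring, formal power series admit substitution, inversion when the constant term is a unit, and division and preparation for a series $g$ such that $g(0,\ldots,0,Y_n)$ is a unit times a power of $Y_n$. By enlarging $a$, we can make any given non-zero element of $\kappa$ a unit of $A(a)$. This gives the first assertion and locality. Noetherianity follows by the usual induction: after a linear change of variables, the quotient by a non-zero series is finite over the ring in one variable fewer. The last assertion is clear from the definition. It implies that $(Y)^i$ consists exactly of the series of order at least $i$, which identifies the completion.
\end{proof}

A \emph{coefficient field} of a subfield $N\supseteq k$ is a field $\kappa$ with $k\subseteq\kappa\subseteq N\cap\cO_w$ which maps onto the $w$-residue field of $N$. If $N$ has one, then (A3) yields the following criterion.
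\begin{enumerate}
\item[(C)] $N$ is an $\cL$-substructure if and only if $g(b)\in N$ for all $g\in\kappa\{Y\}$ and all tuples $b$ in $\cM_N$. In that case, a field embedding $\varphi:N\to M$ over $k$ which preserves $v$ and $w$ is an $\cL$-embedding if and only if $\varphi(g(b))=g^\varphi(\varphi b)$ for all such $g$ and $b$.
\end{enumerate}
Here $g^\varphi\in\varphi(\kappa)\{Y\}$ is obtained by applying $\varphi$ to the coefficients of $g$.

Call a subfield $E$ \emph{closed} if it is an $\cL$-substructure and is relatively algebraically closed in $M$. In that case, a maximal subfield $\kappa\supseteq k$ of $E\cap\cO_w$ is relatively algebraically closed in $M$. By Hensel's lemma, its image is relatively algebraically closed in $k^*$. Maximality then shows that $\kappa$ is a coefficient field of $E$, and (K2) shows that its image is an elementary substructure of $k^*$.

The next lemma is the main step. It says that, in one variable, our series are units up to an algebraic factor, and that this factorization is respected by embeddings.

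\begin{lemma}\label{lem:one}
Let $E$ be closed and $x\in M\setminus E$. There is an algebraic extension $N\subseteq M$ of $E(x)$, with a coefficient field $\kappa'$ relatively algebraically closed in $M$, for which the following holds. For every $g\in\kappa'\{Y\}$ and every tuple $b$ in $\cM_N$, there are $c\in N$, a series $h\in\kappa'\{Y'\}$ with $h(0)=0$, and a tuple $b'$ in $\cM_N$, such that
\begin{equation}\label{eq:unit}
g^\psi(\psi b)=\psi(c)\bigl(1+h^\psi(\psi b')\bigr)
\end{equation}
for every $w$-preserving field embedding $\psi:N\to M$ whose restriction to $E$ is an $\cL$-embedding.
\end{lemma}

\begin{proof}
We write $\doteq$ for an equality which holds after applying any such $\psi$ to all coefficients and arguments. Thus the goal is $g(b)\doteq c(1+h(b'))$. Three kinds of equalities hold in this sense: identities in the field $N$, evaluated identities between power series, and equalities $g(\eps)=e$ with $g\in\kappa\{Y\}$, $\eps$ in $\cM_E$ and $e\in E$. Here $\kappa$ is a coefficient field of $E$ as above. We use no others. It suffices to obtain $g(b)\doteq c\,U(b')$ with $U(0)\neq0$, since $U(0)$ can be absorbed into $c$.

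Suppose that $w(x-c_0)$, for $c_0\in E$, attains a maximum, and fix $c_0$ where it does. Then either $w(x-c_0)\notin w(E^\times)$, or there is $d\in E^\times$ such that $(x-c_0)/d$ is a $w$-unit whose residue is not in the residue field of $E$. So there are three cases.

\smallskip
\emph{Case 1: some $u=(x-c_0)/d$ has a new residue.} This residue is transcendental over $\kappa$. Hence the relative algebraic closure $\kappa'$ of $\kappa(u)$ in $M$ lies in $\cO_w$. Put $N:=E\kappa'$.

Write a non-zero element of the ring $E[\kappa']$ as $\sum e_i\beta_i$, with $e_i\in E$ and with the $\beta_i\in\kappa'$ linearly independent over $\kappa$. Factoring out an $e_i$ of least $w$-value brings it to the form $e(\beta+\sum\eps_i\beta_i)$, where $e\in E$, $0\neq\beta\in\kappa'$ and $\eps_i\in\cM_E$. Taking quotients, we see that $\kappa'$ is a coefficient field of $N$. We also see that each element of $\cM_N$ is $\doteq h(\eps)$ for some $h\in\kappa'\{Y'\}$ with $h(0)=0$ and some tuple $\eps$ in $\cM_E$. By substitution, we may assume that $b$ is a tuple in $\cM_E$.

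\begin{claim}\label{cl:content}
We can write $g=\sum_{i=1}^lg_iu_i$ with $g_i\in\kappa\{Y\}$ and $u_i\in\kappa'\{Y\}$, where $u_1(0),\ldots,u_l(0)$ are linearly independent over $\kappa$.
\end{claim}

Write $g=F(a,Y)$ with $a\in(\kappa')^r$. Let $V\subseteq\kappa^r$ be the zero set of the ideal of $a$ over $\kappa$. The field $\kappa$ is existentially closed in $\kappa'$, since both embed in $k^*$ and $\kappa\preceq k^*$. Moreover, the denominators allowed in $A_r$ have no zeros in $(k^*)^r$. Therefore a $\kappa$-linear combination of the coefficients of $F$ vanishes at $a$ if and only if it vanishes on $V$. For every ideal $J$ of $\kappa\{Y\}$, we deduce that
\[
g\in J\kappa'\{Y\}\iff F(z,Y)\in J\text{ for all }z\in V.
\]
Indeed, by Krull's intersection theorem both sides can be tested modulo the powers of $(Y)$. Modulo each power, membership in $J$ and membership in $J\kappa'\{Y\}$ are given by the same $\kappa$-linear equations.

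So there is a least ideal $J$ with $g\in J\kappa'\{Y\}$. Take a generating set $g_1,\ldots,g_l$ of $J$ of least size and write $g=\sum g_iu_i$. If the $u_i(0)$ were dependent, an invertible $\kappa$-linear change of generators would make $u_l(0)=0$. Minimality of $J$ would give $J=(g_1,\ldots,g_{l-1})+(Y)g_l$, and hence $g_l\in(g_1,\ldots,g_{l-1})$. This contradiction proves the claim.

If all the elements $g_i(b)\in E$ vanish, take $c=0$. Otherwise let $c$ be one of least $w$-value, and write $g_i(b)/c=a_i+\eps_i$ with $a_i\in\kappa$ and $\eps_i\in\cM_E$. Then
\[
g(b)\doteq c\sum_i(a_i+\eps_i)u_i(b).
\]
The sum is a series in $(\eps,b)$ with constant term $\sum a_iu_i(0)\neq0$. This settles Case 1.

\smallskip
In the other two cases we take $N:=E(x)$ and $\kappa':=\kappa$. Both use the following claim.

\begin{claim}\label{cl:monomial}
Let $g\in\kappa\{Y\}$ and $z\in N^\times$, and let $b_i=e_iz^{n_i}\in\cM_N$ with $e_i\in E$ and $n_i\in\ZZ$. Then
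\[
g(b)\doteq\sum_{|j|\leq l}c_jz^j\bigl(1+h_j(b)\bigr)
\]
for some $l\in\NN$, $c_j\in E$ and $h_j\in\kappa\{Y\}$ with $h_j(0)=0$. If all $n_i\geq0$, only indices $j\geq0$ are needed.
\end{claim}

Give $Y_i$ the weight $n_i$, and let $g_j\in\kappa\{Y\}$ be the part of $g$ of weight $j$. The ideal $\fa$ generated by all the $g_j$ is generated by finitely many of them, and it is $(Y)$-adically closed. So the tail $g-\sum_{|j|\leq l}g_j$ lies in $\fa$. Its order tends to infinity with $l$, so by the Artin--Rees lemma it lies in $(Y)\fa$ for large $l$. Hence $g=\sum_{|j|\leq l}g_j(1+h_j)$ for large $l$, with $h_j(0)=0$.

By Dickson's lemma, the monomials of weight $0$ are the products of finitely many non-constant monomials $\pi_1,\ldots,\pi_d$ of weight $0$. Likewise, each monomial of weight $j$ is such a product times one of finitely many monomials $\tau_i$ of weight $j$. Regrouping terms, we can write $g_j=\sum_i\tau_iH_i(\pi_1,\ldots,\pi_d)$, where the non-zero coefficients of each $H_i$ occur in $g$. Since $\pi_1(b),\ldots,\pi_d(b)\in\cM_E$ and $\tau_i(b)\in Ez^j$, we get $g_j(b)\doteq c_jz^j$ with $c_j\in E$. The claim follows.

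\smallskip
\emph{Case 2: some $z=x-c_0$ has $w(z)\notin w(E^\times)$.} By (K1) and $k\preceq M$, we have $M^\times=k^\times(M^\times)^n$ for all $n$. As $E$ is relatively algebraically closed, $w(E^\times)$ is divisible. Thus non-zero monomials $ez^j$ with different exponents have different $w$-values. Factoring out dominant terms, we can write every non-zero element of $N$ as $ez^j(1+h(\mu))$, where $h$ is a rational series with $h(0)=0$ and $\mu$ is a tuple of such monomials in $\cM_N$. So $\kappa$ is a coefficient field of $N$, and by substitution we may assume that $b$ is as in Claim \ref{cl:monomial}. If all the $c_j$ vanish, take $c=0$. Otherwise exactly one term $c_jz^j$ has least $w$-value. Factoring it out leaves a series with constant term $1$, evaluated at $b$ and at the ratios of the other terms to this one.

\smallskip
\emph{Case 3: the set $\{w(x-e):e\in E\}$ has no maximum.} Extend $w$ to the algebraic closure of $M$, and let $\beta$ be algebraic over $E$. Its minimal polynomial over $E$ remains irreducible over the henselian field $M$, so all its conjugates are at the same $w$-distance from $x$. Their mean $e\in E$ therefore satisfies $w(x-e)\geq w(x-\beta)$. Since there is no maximum, another element of $E$ makes the inequality strict.

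Given finitely many non-zero polynomials over $E$, choose $e_1\in E$ with $w(x-e_1)>w(x-\beta)$ for all their roots $\beta$. Then choose $e_2\in E$ with $w(x-e_2)>w(x-e_1)$. Put $d:=e_2-e_1$ and $z:=(x-e_2)/d\in\cM_N$. Each of the given polynomials $P$ satisfies
\[
P(x)=P(e_2)\prod_\beta\Bigl(1+\frac{d}{e_2-\beta}\,z\Bigr)=P(e_2)\bigl(1+\eps_1z+\eps_2z^2+\cdots\bigr)
\]
with $\eps_i\in\cM_E$, the product being over the roots of $P$ with multiplicity. So $\kappa$ is a coefficient field of $N$, and by substitution we may assume that $b=(\eps,z)$ with $\eps$ a tuple in $\cM_E$.

Apply Claim \ref{cl:monomial}. If all the $c_j$ vanish, take $c=0$. Otherwise let $e$ be one of least $w$-value, and write $c_j/e=a_j+\eps'_j$ with $a_j\in\kappa$ and $\eps'_j\in\cM_E$. Then
\[
g(b)\doteq e\sum_{j=0}^l(a_j+\eps'_j)z^j\bigl(1+h_j(\eps,z)\bigr)\doteq e\,G(\eps',\eps,z)
\]
for the evident series $G$. Some $a_j$ is non-zero, so $G(0,0,Z)\neq0$. Weierstrass preparation gives $G=RU$, with $R$ polynomial in $Z$ and $U(0)\neq0$. We can take $c:=eR(\eps',\eps,z)\in E[z]$.
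\end{proof}

Now fix $\delta\geq0$ in $\Gamma_M$ and put
\[
I:=\{z\in M:v(z)>\delta+v(m)\text{ for all }m\geq1\}.
\]
Call an embedding $\varphi$ of a subfield of $M$ into $M$ an \emph{$I$-embedding} if $\varphi(a)\in a(1+I)$ for all $a$. Such a map preserves $v$, $w$ and every $\rv_{\delta+v(m)}$, and its inverse is again an $I$-embedding. The next lemma concerns only the valued field. It is a form of classical relative quantifier elimination, and we prove it by Cohen's method \cite{Coh} (see also \cite{Fle}) in order to keep track of $I$.

\begin{lemma}\label{lem:pure}
Let $\varphi:E\to M$ be an $I$-embedding of a small subfield.
\begin{enumerate}[\rm(1)]
\item Suppose that $E$ is relatively algebraically closed in $M$, that $x\in M\setminus E$, and that $x'\in M$ satisfies
\begin{equation}\label{eq:cut}
x'-\varphi(c)\in(x-c)(1+I)
\end{equation}
for all $c\in E$. Then $\varphi$ extends to an $I$-embedding of $E(x)$ sending $x$ to $x'$.
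\item The map $\varphi$ extends to an $I$-embedding of any small subfield containing $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v'$ be the finest coarsening of $v$ with residue characteristic zero. It is henselian, and $I$ is a proper ideal of its valuation ring. Let $x\in M\setminus E$ have the least possible degree $d\leq\infty$ over $E$; in (1) we have $d=\infty$. For non-zero $Q\in E[X]$ and $c\in E$, scale the polynomial $Q(c+(x-c)Z)$ so that the least $v'$-value of its coefficients is $0$. Let $\mu(Q,c)$ be the multiplicity of $1$ as a root of its reduction. Equivalently, $\mu(Q,c)$ counts the roots $\beta$ of $Q$ in an algebraic closure with $v'(x-\beta)>v'(x-c)$.

Suppose that $\mu:=\mu(Q,c)\geq1$ and $\deg Q-\mu+1<d$. By Hensel's lemma, $Q^{(\mu-1)}$ has a root $c_1\in M$ with $v'(x-c_1)>v'(x-c)$. By the choice of $d$, we have $c_1\in E$. The reduction attached to $c_1$ has degree at most $\mu$, and its coefficient of $Z^{\mu-1}$ is zero. Hence $\mu(Q,c_1)<\mu$. By descent, every non-zero $Q$ of degree less than $d$ has $\mu(Q,c)=0$ for some $c$. If $d<\infty$, then the minimal polynomial $P$ of $x$ has $\mu(P,c)=1$ for some $c$.

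When $\mu(Q,c)=0$, the value $v'(Q(x))$ is the least value of a term in the expansion of $Q(x)$ in powers of $x-c$. So \eqref{eq:cut} for $c$ implies $Q^\varphi(x')\in Q(x)(1+I)$. This proves (1).

For (2), by transfinite iteration it suffices to extend $\varphi$ to $E(x)$. So we need $x'$ satisfying \eqref{eq:cut} for all $c$, with $P^\varphi(x')=0$ if $d<\infty$. Note that \eqref{eq:cut} for $c$ implies \eqref{eq:cut} for every $c_1\in E$ with $v'(x-c_1)\leq v'(x-c)$. If $d=\infty$, the conditions are therefore finitely satisfiable, and saturation gives $x'$.

If $d<\infty$, choose $c$ with $\mu(P,c)=1$. After the same scaling, $P(c+(x-c)Z)$ and $P^\varphi(\varphi(c)+(x-c)Z)$ are congruent modulo $I$. By Hensel's lemma, $P^\varphi$ has exactly one root $x'\in M$ satisfying \eqref{eq:cut} for $c$. If $c_1\in E$ is nearer to $x$, then also $\mu(P,c_1)=1$. The root obtained from $c_1$ satisfies \eqref{eq:cut} for $c$, so it equals $x'$. Thus $x'$ satisfies all the conditions.
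\end{proof}

To combine the last two lemmas we use a Lipschitz estimate, which makes power series compatible with the maps $\rv_\delta$. Arguments of this kind appear in \cite[Section 2]{CN} and \cite[Section 6.2]{CHR}. Call a map \emph{good} if it is defined on a small closed field and is both an $\cL$-embedding and an $I$-embedding.

\begin{lemma}\label{lem:extend}
Let $\varphi:E\to M$ be good and let $x\in M\setminus E$. Every $I$-embedding of $E(x)$ extending $\varphi$ extends to a good map.
\end{lemma}

\begin{proof}
Take $N$ and $\kappa'$ from Lemma \ref{lem:one}. By Lemma \ref{lem:pure}(2), the given map extends to an $I$-embedding $\psi$ of $N$. Let $E_1$ be the set of elements $c\,g(b)$ with $c\in N$, $g\in\kappa'\{Y\}$ and $b$ a tuple in $\cM_N$. It is closed under products. It is also closed under sums, because an element of $N\cap\cO_w$ is the sum of an element of $\kappa'$ and an element of $\cM_N$. Apply \eqref{eq:unit} both to the inclusion and to $\psi$. It shows that $E_1$ is a field with coefficient field $\kappa'$, and that
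\[
\varphi_1(c\,g(b)):=\psi(c)\,g^\psi(\psi b)
\]
is a well-defined field embedding extending $\psi$.

We check that $\varphi_1$ is an $I$-embedding. By \eqref{eq:unit}, it suffices to show that $h^\psi(\psi b)-h(b)\in I$ when $h(0)=0$. Write $h=\sum_iY_iF_i(a,Y)$. The coordinates of $\psi a-a$ lie in $I\cO_w$, and those of $\psi b-b$ lie in $I\cM_w$. It follows that
\[
F_i(\psi a,\psi b)-F_i(a,b)\in I\cO_w.
\]
This is trivial if $I\cO_w=\cO_w$. Otherwise $I\subseteq\cM_w$, and it follows from (A1)--(A3), since $F_i(X+Z,Y+Y')-F_i(X,Y)$ lies in the ideal $(Z,Y')$. As $b_i\in\cM_w$, we conclude that $h^\psi(\psi b)-h(b)\in I\cM_w\subseteq I$.

Again by \eqref{eq:unit}, each element of $\cM_{E_1}$ has the form $h(b)$ with $h(0)=0$ and $b$ in $\cM_N$. By substitution and (C), $E_1$ is an $\cL$-substructure and $\varphi_1$ is an $\cL$-embedding. Moreover, $E_1$ is henselian for $w$. Indeed, a polynomial $Z^d+Z^{d-1}+\sum_{i<d-1}\eps_iZ^i$ with $\eps_i\in\cM_{E_1}$ has a root given by a power series in $\eps$ with integer coefficients, and this is a criterion for henselianity \cite[Theorem 4.1.3]{EP}.

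Let $E_2$ be the relative algebraic closure of $E_1$ in $M$, and extend $\varphi_1$ to an $I$-embedding $\varphi_2$ of $E_2$. The image of $\kappa'$ is relatively algebraically closed in $k^*$, so $\kappa'$ is a coefficient field of $E_2$. Let $g\in\kappa'\{Y\}$ and let $b$ be a tuple in $\cM_{E_2}$. By henselianity, the non-leading coefficients of the minimal polynomials of the $b_i$ over $E_1$ form a tuple $\eps$ in $\cM_{E_1}$. Write these polynomials as $P_i(\eps,Y_i)$, where $P_i(Z,Y_i)$ is monic with indeterminate coefficients. Successive Weierstrass divisions give
\[
g(Y)=\sum_iP_i(Z,Y_i)Q_i(Z,Y)+R(Z,Y),\qquad R\in\kappa'\{Z\}[Y].
\]
Hence $g(b)=R(\eps,b)\in E_2$, and $g^{\varphi_2}(\varphi_2b)=R^{\varphi_1}(\varphi_1\eps,\varphi_2b)=\varphi_2(g(b))$. By (C), the small field $E_2$ is closed and $\varphi_2$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hmin}]
Let $\varphi:E\to M$ be good. By Lemma \ref{lem:pure}(2), $\varphi^{-1}$ extends to the relative algebraic closure of $\varphi(E)$, and it must map that field into $E$. So $\varphi(E)$ is closed and $\varphi^{-1}$ is good. By Lemmas \ref{lem:pure}(2) and \ref{lem:extend}, the good maps form a back-and-forth system, so they are elementary. They remain elementary when extended by the identity on $\RV_\delta$ and on every $\RV_{v(n)}$. Indeed, we can add representatives of finitely many such classes to the domain, and a good map fixes their classes.

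Every model of $T$ embeds elementarily in a model such as $M$, and $\delta$ was arbitrary. So it suffices to verify Definition \ref{def:hmin} in $M$ for our $\delta$. Let $X\subseteq M$ be definable over $A\cup\RV_{v(n)}\cup\RV_\delta$, where we may assume that $A$ is finite. Let $E$ be the smallest closed field containing $A$. It is small and lies in the model-theoretic algebraic closure of $A$. Suppose that
\[
\rv_{\delta+v(m)}(x-c)=\rv_{\delta+v(m)}(x'-c)\quad\text{for all }c\in E\text{ and }m\geq1.
\]
If $x\in E$, then $x'=x$. Otherwise, by Lemmas \ref{lem:pure}(1) and \ref{lem:extend}, the identity of $E$ extends to a good map sending $x$ to $x'$. In both cases, $x\in X$ if and only if $x'\in X$. By saturation, a finite set $C\subseteq E$ and a single $m$ already give this implication. Thus $C$ $(\delta+v(m))$-prepares $X$, and $C$ is contained in a finite $A$-definable set.
\end{proof}

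In view of the positive result recalled in Section 1, no model of $T$ is a reduct of a field with analytic structure for $v$ in the sense of \cite{CL}. The construction relies on the proper coarsening $w$, which lets us sum series without any bound on their coefficients. It therefore leaves open the case of valuations of rank one. It also does not settle the problem for the $T$-convex examples.

\begin{question}
Does every Hensel minimal expansion of $\CC((t))$ itself, or of $\QQ_p$ itself, extend to a Hensel minimal structure on each finite extension?
\end{question}

\begin{question}
Does every power-bounded $T$-convex field have an elementary extension whose structure extends to a Hensel minimal structure on its algebraic closure?
\end{question}

\end{document}
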